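\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ball}{\mathrm{B}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\absconv}{\mathrm{absconv}}

\begin{document}

\title{The compact approximation property does not pass from the dual to the space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the duality problem for the compact approximation property in the
negative. There is a Banach space which fails this property, although all of
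its duals are separable and have the metric compact approximation property.
A counterexample also exists among the subspaces of $c_0$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $T$ be an operator on a Banach space $X$, and let $K\subset X$ be compact.
We measure how far $T$ is from the identity on $K$ by
\[\err(T,K)=\sup\{\|Tx-x\|:~x\in K\}.\]

\begin{definition}
{\rm The space $X$ has the {\it compact approximation property} (CAP) if, for
every compact $K\subset X$ and every $\ep>0$, some compact operator $T$ on $X$
satisfies $\err(T,K)<\ep$. If the norms of these operators can be bounded by a
constant, $X$ has the {\it bounded} CAP (BCAP). If the constant is $1$, it has
the {\it metric} CAP (MCAP). Using finite rank operators in place of compact
ones, we get the {\it approximation property} (AP) and its bounded version
(BAP).}
\end{definition}

Grothendieck \cite{Gro55} proved that $X$ has the AP whenever $X^*$ does. The
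first space without the AP is due to Enflo \cite{Enf73}, and Willis
\cite{Wil92} showed that the CAP is strictly weaker than the AP, even for
reflexive spaces. The counterpart of Grothendieck's theorem for the CAP has
remained undecided.

\begin{problem}[{\cite[Problem 8.5]{Cas01}}]\label{P:main}
Suppose $X^*$ has the CAP. Must $X$ have the CAP?
\end{problem}

The answer is positive if the approximating operators on $X^*$ can be chosen
to be adjoints, and in particular if $X$ is reflexive. Gr{\o}nb{\ae}k and
Willis \cite{GW93} showed that such a choice is not always possible, but their
space has a basis. Choi and Kim \cite{CK06} obtained a positive answer under a
weak$^*$ density assumption on the adjoint compact operators. The strongest
negative result known to us concerns the bounded version of the problem.

\begin{theorem}[\cite{CJ96}]\label{T:CJ}
Some Banach space with the AP fails the BCAP, although each of its duals is
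separable and has the MCAP.
\end{theorem}

\begin{remark}
{\rm The space of Theorem \ref{T:CJ} has the CAP, since it has the AP. To
answer Problem \ref{P:main}, one has to exclude compact operators of all norms
on a single compact set.}
\end{remark}

We show that the answer to Problem \ref{P:main} is negative. Under the same
conditions on the duals as in Theorem \ref{T:CJ}, the space may fail the CAP,
and its identity need not even be approximable on compact sets by weakly
compact operators (Theorem \ref{T:main}). The answer stays negative for
subspaces of $c_0$ (Theorem \ref{T:c0}).
\medskip

Our approach has a parallel in the work of Oikhberg and Ostrovskii \cite{OO13} on
Kolmogorov widths. They lift the vertices of a Gluskin polytope \cite{Glu81}
to a space with $n$ additional dimensions, and add the lifts to the unit ball.
This can reduce the $n$-width of the polytope by a factor of almost $\sqrt n$
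\cite[Section 5]{OO13}. On the other hand, no change of the ambient space
gains more than the square root of the dimension
\cite[Proposition 2.7]{OO13}. Both sides of this phenomenon have analogues here, with
nuclear representations in place of widths. An infinite chain of similar
enlargements gives a series $\sum f_n\otimes e_n$ which represents the zero
operator, and which cannot be lifted, with this property, to a space with the
BAP. Multiplying the series on both sides by a suitable operator $Q$ makes its
terms decay faster than $n^{-3/2}$, and beyond that rate lifting is always
possible. A pull-back along $Q$ turns this discrepancy into the failure of the
CAP.

Several ingredients are borrowed. The telescoping of normalized traces
is Enflo's, and Lemma \ref{L:random} is a variant of an estimate of Davie
\cite{Dav73}. Averaging along a scale of compactly embedded spaces is the
device of Willis \cite{Wil92}. The exponent $2/3$, and the factorization used
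in Lemma \ref{L:lift}, go back to Grothendieck \cite{Gro55}. Spaces of
James--Lindenstrauss type were applied to the CAP in \cite{GW93} and
\cite{CJ96}. The new elements are the test systems of Definition
\ref{D:test} and their use in Theorem \ref{T:pullback}.
\medskip

The random polytopes are chosen in Section \ref{s:random}. In Section
\ref{s:test} we build from them a reflexive space with the MCAP which carries
a test system. Section \ref{s:pullback} shows how a test system produces a
space without the CAP, and computes the dual of that space. The two
counterexamples are given in Sections \ref{s:duals} and \ref{s:c0}.
\medskip

All spaces are real; complexification gives complex counterexamples to Problem
\ref{P:main}. Operators are bounded and linear, $\ball(X)$ is the closed unit
ball of $X$, and $X\cong Y$ means that $X$ and $Y$ are isomorphic. The letter
$C$ stands for absolute constants, which may vary from line to line. For
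general background see \cite{LT77}.

\section{Random polytopes and their lifts}\label{s:random}

For $k\ge0$, let $H_k$ be a Euclidean space of dimension $2^k$. Let
$\mathcal H=\prod_{k\ge0}H_k$, with coordinate projections $P_k$. We write
$\langle v,h\rangle=\sum_k\langle P_kv,P_kh\rangle$ when $v$ or $h$ has
finitely many nonzero coordinates. With $H_{-1}=\{0\}$ and $P_{-1}=0$, set
\[
G_k=H_{k-1}\oplus H_k,\qquad N_k=\dim G_k,\qquad
\Delta_k=2^{-k}P_k-2^{1-k}P_{k-1}.
\]
Then $2^k\le N_k\le2^{k+1}$, and $\Delta_k$ is a self-adjoint operator on
$G_k$ of norm at most $2^{1-k}$. Furthermore, $\tr\Delta_0=1$, while
$\tr\Delta_k=0$ for $k\ge1$.

\begin{lemma}\label{L:random}
There are a constant $C_0$ and orthonormal bases $(u_{k,i})_{i=1}^{N_k}$ of
the spaces $G_k$ such that the vectors $v_{k,i}=\Delta_ku_{k,i}$ satisfy
\begin{equation}\label{eq:small}
|\langle v_{k,i},u_{l,j}\rangle|\le C_0\sqrt{k+1}\;2^{-3k/2}
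\end{equation}
for all $k,l,i,j$. The left hand side vanishes if $|k-l|>1$.
\end{lemma}

\begin{proof}
The last statement holds because $G_k\perp G_l$ for $|k-l|>1$. For $k\le2$,
inequality \eqref{eq:small} is automatic once $C_0\ge16$.

Choose the bases independently, according to the Haar measures of the
orthogonal groups. We use L\'evy's concentration inequality (see
\cite{MS86}): an $L$-Lipschitz function on the unit sphere of a
$d$-dimensional Euclidean space deviates from its mean by more than $Lt$ with
probability at most $2\exp(-cdt^2)$, where $c>0$ is absolute.

Let $k\ge3$ and $|k-l|\le1$. Suppose first that $(l,j)\ne(k,i)$. Conditionally
on $u_{k,i}$, the vector $u_{l,j}$ is uniformly distributed on the sphere of
$G_l$ (if $l\ne k$) or of $G_k\cap u_{k,i}^\perp$ (if $l=k$). These spaces
have dimension at least $2^{k-1}$. The function
$u\mapsto\langle v_{k,i},u\rangle$ has mean zero and is $2^{1-k}$-Lipschitz.
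If $(l,j)=(k,i)$, we consider instead $u\mapsto\langle\Delta_ku,u\rangle$ on
the sphere of $G_k$. This function is $2^{2-k}$-Lipschitz, with mean
$\tr\Delta_k/N_k=0$.

In both cases \eqref{eq:small} fails with probability at most
$2\exp(-cC_0^2(k+1)/32)$. For a given $k$ there are at most $14\cdot4^k$
triples $(i,l,j)$ to consider. If $C_0$ is large, the sum of all these
probabilities is less than $1$.
\end{proof}

Fix such bases. As $\sum_i\langle v_{k,i},h\rangle u_{k,i}=\Delta_kh$ and
$\sum_i\langle v_{k,i},u_{k,i}\rangle=\tr\Delta_k$, for all $h\in\mathcal H$
and $m\ge0$ we have
\begin{equation}\label{eq:telescope}
\sum_{k=0}^m\sum_{i=1}^{N_k}\langle v_{k,i},h\rangle u_{k,i}=2^{-m}P_mh,
\qquad
\sum_{k=0}^m\sum_{i=1}^{N_k}\langle v_{k,i},u_{k,i}\rangle=1.
\end{equation}

\begin{remark}
{\rm Let $\tilde K_k=\absconv(u_{k,1},\dots,u_{k,N_k})$. Then
$P_{k-1}\tilde K_k$ is a polytope of Gluskin type in $H_{k-1}$, and
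$\tilde K_k$ is its lift to the larger space $G_k$. Adding $\tilde K_k$ to the
unit ball brings this polytope within distance $1$ of the new subspace $H_k$,
exactly as in \cite[Corollary 5.4]{OO13}. There, Kashin's theorem keeps the
enlarged ball under control. Here this is done by \eqref{eq:small}, for all
the enlargements at once.}
\end{remark}

\section{A reflexive space with a test system}\label{s:test}

\begin{definition}\label{D:test}
{\rm A {\it test system} in a Banach space $E$ consists of an operator
$Q:E\to E$ and sequences $(e_n)\subset E$, $(f_n)\subset E^*$ such that
\begin{enumerate}
\item[(T1)] $\sum_n\|f_n\|\|e_n\|<\infty$, and $\sum_nf_n(e)e_n=0$ for every
$e\in E$;
\item[(T2)] $\sum_nf_n(Qe_n)=1$;
\item[(T3)] $\sum_n\big(\|Q^*f_n\|\|Qe_n\|\big)^{2/3}<\infty$.
\end{enumerate}}
\end{definition}

A test system rules out the AP (see Lemma \ref{L:trace}). We show that it is
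compatible with the MCAP.

\begin{theorem}\label{T:E}
There is a separable reflexive space $E$ with a test system, and with compact
operators $A_\ep:E\to E$ $(0<\ep\le1)$ such that $\|A_\ep\|\le1$ and
$A_\ep\to I$ strongly as $\ep\to0$.
\end{theorem}

The unit ball of $E$ will be generated by the polytopes $\tilde K_k$, dilated
by factors depending on a parameter $t\in[0,1]$. Put $\theta=2/5$. Let $V_k$
be the space $L_2([0,1];\R^{N_k})$ with the equivalent norm
\[
\|a\|_{V_k}=\Big(\int_0^12^{-2\theta kt}\|a(t)\|_1^2\,dt\Big)^{1/2},
\]
where $\|\cdot\|_1$ is the $\ell_1$-norm. The space
$V=(\oplus_{k\ge0}V_k)_2$ is separable and reflexive. For $a=(a_k)\in V$, with
$a_k=(a_{k,i})_{i=1}^{N_k}$, set
\[
qa=\sum_{k,i}a_{k,i}u_{k,i}\in\prod_{k\ge0}L_2([0,1];H_k).
\]
The $k$-th coordinate of $qa$ involves only $a_k$ and $a_{k+1}$, and depends
on them continuously. Hence $\ker q$ is closed. We define $E=q(V)$, with the
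quotient norm. This is a separable reflexive space, and the coordinate maps
$E\to L_2([0,1];H_k)$ are continuous. We regard the elements of $E$ as
$\mathcal H$-valued functions, equal to zero for $t<0$, and integrate them
coordinatewise.

\begin{lemma}\label{L:conv}
For a bounded function $\kappa\in L_1(0,\infty)$, the formula
\[(\kappa*\phi)(t)=\int_0^\infty\kappa(r)\phi(t-r)\,dr\qquad(0\le t\le1)\]
defines a compact operator on $E$ of norm at most $\|\kappa\|_{L_1}$. These
operators commute. The operators $A_\ep$ corresponding to
$\kappa=\ep^{-1}\mathbf 1_{(0,\ep)}$ converge strongly to $I$ as $\ep\to0$.
\end{lemma}

\begin{proof}
The shift $a\mapsto a(\cdot-r)$, $r\ge0$, has norm at most $2^{-\theta kr}$ on
$V_k$. So convolution with $\kappa$ has norm at most
$\int|\kappa(r)|2^{-\theta kr}dr$ on $V_k$. This number does not exceed
$\|\kappa\|_{L_1}$, and tends to $0$ as $k\to\infty$. On each $V_k$ the
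convolution is an integral operator with a bounded kernel, hence compact. It
is therefore compact on $V$, with norm at most $\|\kappa\|_{L_1}$. Since
$q(\kappa*a)=\kappa*qa$, both properties pass to $E$.

The operators commute because convolution of kernels is commutative. By the
continuity of translations in $L_2$, the averages converge strongly on each
$V_k$, and hence on $V$ and on $E$.
\end{proof}

For $\phi\in E$, define $\mu_0\phi,\mu_1\phi\in\mathcal H$ by
\[
\mu_0\phi=\int_0^{1/4}\phi(t)\,dt,\qquad\mu_1\phi=\int_{3/4}^1\phi(t)\,dt.
\]

\begin{lemma}\label{L:est}
Let $\phi\in E$, and let $\psi$ be a bounded measurable scalar function on
$[0,1]$.
\begin{enumerate}
\item $|\langle v_{k,i},\mu_1\phi\rangle|\le C\sqrt{k+1}\,2^{-11k/10}\|\phi\|$
and $|\langle v_{k,i},\mu_0\phi\rangle|\le C\sqrt{k+1}\,2^{-7k/5}\|\phi\|$.
\item $\|\psi u_{k,i}\|\le\|\psi\|_\infty$.
\item If $\psi$ vanishes on $[0,3/4)$, then
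$\|\psi u_{k,i}\|\le2^{-3k/10}\|\psi\|_\infty$. Moreover, the function
$\psi\,\mu_0\phi$ belongs to $E$, and
$\|\psi\,\mu_0\phi\|\le\|\psi\|_\infty\|\phi\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi=qa$. By the Cauchy--Schwarz inequality, for $0<s\le1$,
\begin{equation}\label{eq:CS}
\int_0^s\|a_l(t)\|_1\,dt\le2^{\theta ls}\|a_l\|_{V_l}.
\end{equation}
Together with Lemma \ref{L:random}, this gives, for any interval
$\Lambda\subset[0,s]$,
\begin{align*}
\Big|\Big\langle v_{k,i},\int_\Lambda\phi\Big\rangle\Big|
&\le C_0\sqrt{k+1}\,2^{-3k/2}\sum_{|l-k|\le1}\int_0^s\|a_l(t)\|_1\,dt\\
&\le6C_0\sqrt{k+1}\,2^{-3k/2+\theta ks}\|a\|_V.
\end{align*}
Taking $s=1$ and $s=1/4$, and passing to the infimum over $a$, we obtain (1).

If $\psi$ vanishes on $[0,s)$ and $b\in\R^{N_k}$, then
\begin{equation}\label{eq:const}
\|\psi b\|_{V_k}\le2^{-\theta ks}\|\psi\|_\infty\|b\|_1.
\end{equation}
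With $s=0$ and $s=3/4$, this yields (2) and the first part of (3). Finally,
let $b_k=\int_0^{1/4}a_k(t)\,dt$. By \eqref{eq:CS} and \eqref{eq:const},
$\|\psi b_k\|_{V_k}\le2^{-\theta k/2}\|\psi\|_\infty\|a_k\|_{V_k}$. As
$\psi\,\mu_0\phi=q\big((\psi b_k)_k\big)$, the rest of (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:E}]
The operators $A_\ep$ are provided by Lemma \ref{L:conv}. Fix Lipschitz
functions $\psi_0,\psi_1$ on $\R$, each with integral $1$, supported in
$[0,1/4]$ and $[3/4,1]$ respectively. Set
\begin{equation}\label{eq:system}
Q\phi=\psi_1\,\mu_0\phi,\qquad e_{k,i}=\psi_0u_{k,i},\qquad
f_{k,i}(\phi)=\langle v_{k,i},\mu_1\phi\rangle.
\end{equation}
By Lemma \ref{L:est}, $Q$ is bounded. We have $Qe_{k,i}=\psi_1u_{k,i}$ and
$(Q^*f_{k,i})(\phi)=\langle v_{k,i},\mu_0\phi\rangle$. The same lemma now
gives
\begin{equation}\label{eq:norms}
\begin{aligned}
\|e_{k,i}\|&\le C,&\qquad\|f_{k,i}\|&\le C\sqrt{k+1}\,2^{-11k/10},\\
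\|Qe_{k,i}\|&\le C\,2^{-3k/10},&\|Q^*f_{k,i}\|&\le C\sqrt{k+1}\,2^{-7k/5}.
\end{aligned}
\end{equation}
For each $k$ there are at most $2^{k+1}$ indices $i$. Since $11/10>1$, the
series $\sum\|f_{k,i}\|\|e_{k,i}\|$ converges. Since
$\frac23(\frac3{10}+\frac75)=\frac{17}{15}>1$, condition (T3) holds.

By \eqref{eq:telescope},
\[
\sum_{k\le m}\sum_if_{k,i}(\phi)e_{k,i}=2^{-m}\psi_0\,P_m\mu_1\phi.
\]
The left hand side converges in $E$ as $m\to\infty$, and each fixed coordinate
of the right hand side is eventually zero. So the limit is zero, which proves
(T1). Finally, $f_{k,i}(Qe_{k,i})=\langle v_{k,i},u_{k,i}\rangle$, and (T2)
follows from \eqref{eq:telescope}.
\end{proof}

\section{Lifting of nuclear representations and pull-backs}\label{s:pullback}

In this section we convert a test system into a space without the CAP.

\begin{theorem}\label{T:pullback}
Let $(Q,(e_n),(f_n))$ be a test system in a Banach space $E$. Let $W$ be a
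separable space with the BAP, and let $\pi:W\to E$ be a surjective operator
with kernel $J$. Suppose there is an operator $\sigma:J^*\to W^*$ such that
$(\sigma g)|_J=g$ for all $g\in J^*$. Then the space
\[X=\{(y,e)\in W\oplus_\infty E:~\pi y=Qe\}\]
has the following properties.
\begin{enumerate}
\item $X^*\cong J^*\oplus E^*$.
\item There are a compact set $K\subset X$ and $\ep>0$ such that
$\err(T,K)\ge\ep$ for every weakly compact operator $T:X\to X$.
\end{enumerate}
\end{theorem}

Two lemmas are needed. The first is standard.

\begin{lemma}\label{L:trace}
Let $g_n\in Y^*$ and $z_n\in Z$ satisfy $\sum\|g_n\|\|z_n\|<\infty$, and
$\sum g_n(y)z_n=0$ for all $y\in Y$. If $S:Z\to Y$ factors through a separable
space with the BAP, then $\sum g_n(Sz_n)=0$.
\end{lemma}

\begin{proof}
If $Sz=z^*(z)y$ has rank one, the sum equals $z^*(\sum g_n(y)z_n)=0$. So the
conclusion holds for operators of finite rank. In general, $S$ is the strong
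limit of a bounded sequence of such operators, and we apply dominated
convergence.
\end{proof}

The second lemma says that the ambient space no longer matters if the terms
of the series decay fast enough. It plays the role of the square root bound
for widths in \cite[Proposition 2.7]{OO13}.

\begin{lemma}\label{L:lift}
Let $\pi:W\to E$ be a surjective operator. Suppose $g_n\in E^*$ and $z_n\in E$
satisfy $\sum(\|g_n\|\|z_n\|)^{2/3}<\infty$, and $\sum g_n(e)z_n=0$ for all
$e\in E$. Then there are $y_n\in W$ such that
\[
\pi y_n=z_n,\qquad\sum_n\|g_n\|\|y_n\|<\infty,\qquad
\sum_ng_n(e)y_n=0\quad(e\in E).
\]
\end{lemma}

\begin{proof}
If $z_n=0$ we take $y_n=0$, and if $g_n=0$ any preimage of $z_n$ will do. So
we may assume that $\lambda_n=\|g_n\|\|z_n\|>0$ for all $n$. By the open
mapping theorem, there are $w_n\in W$ with $\pi w_n=z_n$ and
$\sup_n\|w_n\|/\|z_n\|<\infty$. Let $(\delta_n)$ be the canonical basis of
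$\ell_2$. Define $R:\ell_2\to W$ and $S:E\to\ell_2$ by
\[
R\delta_n=\lambda_n^{1/3}\frac{w_n}{\|z_n\|},\qquad
Se=\sum_n\lambda_n^{2/3}\frac{g_n(e)}{\|g_n\|}\,\delta_n.
\]
Both operators are bounded, because $\sum\lambda_n^{2/3}<\infty$. We have
$\pi RSe=\sum g_n(e)z_n=0$.

Let $P$ be the orthogonal projection of $\ell_2$ onto $(\ker\pi R)^\perp$.
Then $\pi RP=\pi R$ and $PS=0$. Put
\[y_n=\lambda_n^{-1/3}\|z_n\|\,RP\delta_n.\]
Then $\pi y_n=z_n$ and $\|g_n\|\|y_n\|\le\|R\|\lambda_n^{2/3}$. Since
$\lambda_n^{-1/3}\|z_n\|=\lambda_n^{2/3}/\|g_n\|$, we also get
$\sum g_n(e)y_n=RPSe=0$.
\end{proof}

\begin{remark}
{\rm If $W$ is separable with the BAP, the series in (T1) has no lifting of
this kind. Otherwise Lemma \ref{L:trace}, applied to $Q\pi$, would give
$\sum f_n(Qe_n)=0$, contrary to (T2). Thus only the series
$\sum Q^*f_n\otimes Qe_n$ will be lifted.}
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:pullback}]
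(1) The map $(y,e)\mapsto e$ takes $X$ onto $E$, since $\pi$ is surjective.
Its kernel is $J\oplus\{0\}$, which we identify with $J$. Define
$\Theta:J^*\oplus E^*\to X^*$ by
\[\Theta(g,h)(y,e)=(\sigma g)(y)+h(e).\]
If $\Theta(g,h)=0$, then restriction to $J$ gives $g=0$, and hence $h=0$.
Given $x^*\in X^*$, let $g=x^*|_J$. The functional $x^*-\Theta(g,0)$ vanishes
on $J$, so it equals $\Theta(0,h)$ for some $h\in E^*$. Thus $\Theta$ is an
isomorphism onto $X^*$.
\medskip

(2) We first extend weakly compact operators to the ambient space
$W\oplus E$. Define $\iota:W\oplus E\to X^{**}$ by
\begin{equation}\label{eq:iota}
\iota(y,e)\big(\Theta(g,h)\big)=(\sigma g)(y)+h(e).
\end{equation}
On $X$, this is the canonical embedding. If $T:X\to X$ is weakly compact, then
$T^{**}$ takes values in $X$. So $\tilde T=T^{**}\iota$ is an operator from
$W\oplus E$ into $X$ which extends $T$. Write
\[\tilde T(y,e)=(T_{11}y+T_{12}e,\;T_{21}y+T_{22}e).\]
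As $\tilde T(0,e)\in X$ for every $e\in E$, we have
\begin{equation}\label{eq:factor}
QT_{22}=\pi T_{12}.
\end{equation}

Next we construct a functional which separates these operators from the
identity. Let $g_n=Q^*f_n$ and $z_n=Qe_n$. By (T1),
\[\sum_ng_n(e)z_n=Q\Big(\sum_nf_n(Qe)e_n\Big)=0\qquad(e\in E).\]
In view of (T3), Lemma \ref{L:lift} applies. Let $(y_n)$ be the sequence it
provides. Then $x_n=(y_n,e_n)$ belongs to $X$. Define $x_n^*\in X^*$ by
$x_n^*(y,e)=g_n(e)$. We have
\[
\sum_n\|x_n^*\|\|x_n\|\le\sum_n\|g_n\|\|y_n\|
+\|Q\|\sum_n\|f_n\|\|e_n\|<\infty.
\]
For an operator $T$ on $X$, put $\Phi(T)=\sum_nx_n^*(Tx_n)$. By (T2),
$\Phi(I)=1$. If $T$ is weakly compact, \eqref{eq:factor} gives
\[
\Phi(T)=\sum_ng_n(T_{21}y_n)+\sum_nf_n(\pi T_{12}e_n).
\]
Both sums vanish by Lemma \ref{L:trace}. For the first, we use that
$\sum g_n(e)y_n=0$ for all $e$, and that $T_{21}$ is defined on $W$. For the
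second, we use (T1), and that $\pi T_{12}$ factors through $W$. Hence
$\Phi(T)=0$.

Finally, discard the terms with $x_n=0$, and pick $\alpha_n>0$ so that
$\alpha_n\to\infty$ and $M=\sum\alpha_n\|x_n^*\|\|x_n\|<\infty$. The set $K$
consisting of $0$ and the vectors $x_n/(\alpha_n\|x_n\|)$ is compact. For
every weakly compact $T$,
\[1=\Phi(I-T)\le M\,\err(T,K).\qedhere\]
\end{proof}

\section{A space without the CAP all of whose duals have the MCAP}
\label{s:duals}

We can now answer Problem \ref{P:main}.

\begin{theorem}\label{T:main}
There is a Banach space $X$ with the following properties.
\begin{enumerate}
\item For some compact $K\subset X$ and some $\ep>0$, every weakly compact
operator $T$ on $X$ satisfies $\err(T,K)\ge\ep$. In particular, $X$ fails the
CAP.
\item The spaces $X^*,X^{**},X^{***},\dots$ are separable and have the MCAP.
\item $X^{**}/X$ is reflexive.
\end{enumerate}
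\end{theorem}

The space $W$ comes from the construction of James \cite{Jam60} and
Lindenstrauss \cite{Lin71}, in the form given by Bellenot \cite{Bel82}. We
include the argument, since the weak$^*$ continuity below is needed.

\begin{lemma}\label{L:James}
For every separable Banach space $E$, there is a Banach space $J$ with a
shrinking finite-dimensional decomposition such that $J^{**}/J\cong E$, and
such that the identity of $J^{**}$ is the strong limit of a sequence of
weak$^*$ continuous finite rank operators.
\end{lemma}

\begin{proof}
Take finite-dimensional subspaces $F_1\subset F_2\subset\dots$ of $E$ with
dense union. Let $W$ be the Banach space of the sequences $y=(y_m)_{m\ge1}$,
$y_m\in F_m$, for which
\[
\|y\|=\sup_{0\le m_0<\dots<m_s}
\Big(\sum_{r=1}^s\|y_{m_r}-y_{m_{r-1}}\|^2\Big)^{1/2}<\infty
\qquad(y_0=0).
\]
The operators $S_Ny=(y_{\min(m,N)})_m$ are finite rank contractions. The norm
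$\|y-S_Ny\|$ is the square variation of $(y_m)_{m\ge N}$. It tends to zero,
since otherwise successive chains of indices could be joined to give
$\|y\|=\infty$. In particular, $\pi y=\lim_my_m$ exists, and $\|\pi\|\le1$.
Every $e\in E$ is the limit of a sequence $y_m\in F_m$ with absolutely
summable increments, so $\pi$ is onto. Let $J=\ker\pi$.

The truncations $R_Ny=(y_1,\dots,y_N,0,\dots)$ satisfy
$\|S_Ny-R_Ny\|=\|y_N\|$. Hence $\|R_N\|\le2$, and $(F_m)$ is a
finite-dimensional decomposition of $J$. If $y^1,\dots,y^p\in J$ are supported
in consecutive intervals, then
\[\Big\|\sum_jy^j\Big\|^2\le5\sum_j\|y^j\|^2.\]
Indeed, the squared increments inside the $j$-th interval contribute at most
$\|y^j\|^2$. An increment between different intervals is estimated by
$\|y_m-y_{m'}\|^2\le2\|y_m\|^2+2\|y_{m'}\|^2$, and each interval occurs in at
most two such increments.

Thus bounded block sequences are weakly null, and the decomposition is
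shrinking. It follows that $J^{**}$ is isomorphic, via the coordinates, to the
space of sequences with $\sup_N\|R_Ny\|<\infty$ (see
\cite[Proposition 1.b.2]{LT77}; the proof for decompositions is the same).
This space is $W$. Under the identification, the inclusion $J\subset W$ is the
canonical embedding, and the coordinates are weak$^*$ continuous. Hence so are
the operators $S_N$.
\end{proof}

To pass from the BCAP to the MCAP we use a known convexity argument
(cf.\ \cite{GS88}).

\begin{lemma}\label{L:metric}
Let $(T_n)$ be a bounded sequence of compact operators on $Z$ such that
$z^{**}(T_n^*z^*)\to z^{**}(z^*)$ for all $z^*\in Z^*$ and $z^{**}\in Z^{**}$.
Then $Z$ and $Z^*$ have the MCAP.
\end{lemma}

\begin{proof}
Equip $\Omega=\ball(Z^{**})\times\ball(Z^*)$ with the product of the weak$^*$
topologies. For a compact operator $T$, the function
$\hat T(z^{**},z^*)=z^{**}(T^*z^*)$ is continuous on $\Omega$, and its
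supremum norm is $\|T\|$.

We claim that the convex hull of $\{T_n:n\ge m\}$ contains an operator $U_m$
with $\|U_m\|<1+1/m$. If not, the Hahn--Banach and Riesz theorems give a
measure $\nu$ on $\Omega$, of norm at most $1$, with
$\int\hat T_n\,d\nu\ge1+1/m$ for all $n\ge m$. This contradicts dominated
convergence, because $\lim_n\hat T_n$ is bounded by $1$.

The compact contractions $U_m/(1+1/m)$, and also their adjoints, converge to
the identity in the weak operator topology. A convex set of operators has the
same closure in the weak and the strong operator topologies. On bounded sets
of operators, strong convergence is uniform on compacts. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $E$ from Theorem \ref{T:E} and $J$ from Lemma \ref{L:James}. The space
$W=J^{**}$ is separable and has the BAP, and there is a surjection
$\pi:W\to E$ with kernel $J$. Let $\sigma:J^*\to J^{***}$ be the canonical
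embedding. Theorem \ref{T:pullback} gives a space $X$ which satisfies (1), and
for which $X^*\cong J^*\oplus E^*$.

We have $J^{***}=J^*\oplus J^\perp\cong J^*\oplus E^*$, and $E$ is reflexive.
By induction, for $m\ge1$ the duals of $X$ of orders $2m-1$ and $2m$ are
\[
X^{(2m-1)}\cong J^*\oplus(E^*)^m,\qquad X^{(2m)}\cong W\oplus E^m.
\]
All these spaces are separable.

The hypothesis of Lemma \ref{L:metric} holds for $J^*$, with the preadjoints
of the operators from Lemma \ref{L:James}. It holds for $E^*$, with the
operators $A_{1/n}^*$. This hypothesis is preserved by isomorphisms and by
finite direct sums. So it holds for $Z=X^{(2m-1)}$, and (2) follows.

Finally, the map $\iota$ of \eqref{eq:iota} is now an isomorphism of
$W\oplus E$ onto $X^{**}$. The surjection $(y,e)\mapsto\pi y-Qe$ from
$W\oplus E$ to $E$ has kernel $X$. Hence $X^{**}/X\cong E$, which proves (3).
\end{proof}

Godefroy and Saphar \cite{GS89} proved the following three-space theorem. If a
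subspace $M\subset X$ has the BAP, $M^\perp$ is complemented in $X^*$, and
$X/M$ has the AP, then $X$ has the AP. A version for the CAP was obtained in
\cite{CK06} under the weak$^*$ density assumption mentioned in the
introduction. That assumption cannot be dropped.

\begin{corollary}
There is a Banach space $X$ without the CAP, and a subspace $M\subset X$ with
a shrinking finite-dimensional decomposition, such that $M^\perp$ is
complemented in $X^*$, and $X/M$ is isomorphic to a reflexive space with the
MCAP.
\end{corollary}

\begin{proof}
Take $X$ as above and $M=J$. Then $X/M\cong E$ and
$M^\perp=\Theta(\{0\}\oplus E^*)$.
\end{proof}

\section{Subspaces of $c_0$}\label{s:c0}

Theorem \ref{T:pullback} leaves enough freedom to place a counterexample
inside a classical space.

\begin{theorem}\label{T:c0}
There is a subspace $X$ of $c_0$ which fails the CAP, while $X^*$ has the
BCAP.
\end{theorem}

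We first replace the reflexive space of Section \ref{s:test} by a subspace of
$c_0$.

\begin{proposition}\label{P:E0}
There is a Banach space $E_0$ with a test system, such that $E_0$ embeds
isomorphically into $c_0$, and $E_0^*$ has the MCAP.
\end{proposition}

\begin{proof}
Keep the notation of Section \ref{s:test}. For $m\ge1$, let
$U_m=A_{4^{-m}}$ and $L_m=2^m(I-U_m)$, and let $L_0=I$. Define
\[
E_0=\{\phi\in E:~\|L_m\phi\|\to0\},\qquad
\|\phi\|_0=\sup_{m\ge0}\|L_m\phi\|.
\]
The map $\phi\mapsto(L_m\phi)_m$ identifies $E_0$ with a closed subspace of
$c_0(E)$. The inclusion $j:E_0\to E$ is compact, since
$\|j-U_mj\|\le2^{-m}$.
\medskip

(i) {\it Embedding into $c_0$.} Each operator $(L_mj)^*$ is compact. So there
is a finite set $\Gamma_m\subset\ball(E^*)$ such that
\[
\|L_m\phi\|\le\max_{g\in\Gamma_m}|g(L_m\phi)|+\tfrac12\|\phi\|_0
\qquad(\phi\in E_0).
\]
The family $(g(L_m\phi))_{m\ge0,\,g\in\Gamma_m}$ belongs to $c_0$, and its
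norm lies between $\frac12\|\phi\|_0$ and $\|\phi\|_0$.
\medskip

(ii) {\it The MCAP of the dual.} The operator $U_l$ commutes with all $L_m$,
so it restricts to a contraction $U_l^0$ on $E_0$. Let
$\kappa_l=4^l\mathbf 1_{(0,4^{-l})}$. The operator $(I-U_m)U_l$ is the
convolution with $\kappa_l-\kappa_m*\kappa_l$. Since
$\|\kappa_l-\kappa_l(\cdot-r)\|_{L_1}\le2\cdot4^lr$, Lemma \ref{L:conv} gives
$\|L_mU_l\|\le2\cdot4^l2^{-m}$ for $m\ge1$. Thus $U_l$ maps $E$ boundedly into
$E_0$. As $j$ is compact, so is $U_l^0$.

Every functional on $E_0$ has the form $\phi\mapsto\sum_mg_m(L_m\phi)$, where
$g_m\in E^*$ and $\sum\|g_m\|<\infty$. Hence $j^*(E^*)$ is dense in $E_0^*$.
For $g\in E^*$, the sequence $U_l^*g$ converges to $g$ in the weak$^*$
topology. By the compactness of $j$,
\[(U_l^0)^*j^*g=j^*U_l^*g\to j^*g\]
in norm. So the compact contractions $(U_l^0)^*$ converge strongly to the
identity of $E_0^*$.
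\medskip

(iii) {\it The test system.} As $\psi_0$ and $\psi_1$ are Lipschitz, the scalar
functions $L_m\psi_0$ and $L_m\psi_1$ are bounded by $C2^{-m}$. Moreover,
$L_m\psi_1$ vanishes on $[0,3/4)$. By Lemma \ref{L:est}, the objects defined
in \eqref{eq:system} satisfy
\[
\|L_me_{k,i}\|\le C2^{-m},\qquad\|L_mQe_{k,i}\|\le C2^{-m}2^{-3k/10},
\qquad\|L_mQ\|\le C2^{-m}.
\]
So $e_{k,i}\in E_0$, and $Q$ restricts to an operator on $E_0$. Restriction to
$E_0$ does not increase the norms of functionals. Therefore the estimates
\eqref{eq:norms} remain valid in $E_0$. The identities in (T1) and (T2) hold
in $E_0$ because they hold in $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:c0}]
We use a space of convergent sequences, as in the example of Johnson and
Schechtman presented in \cite{JO01}. Take finite-dimensional subspaces
$F_1\subset F_2\subset\dots$ of $E_0$ with dense union. Let $W$ be the space
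of convergent sequences $y=(y_m)$, $y_m\in F_m$, with the supremum norm. The
finite rank contractions $y\mapsto(y_{\min(m,N)})_m$ converge strongly to the
identity, so $W$ is separable and has the BAP.

The map $\pi y=\lim_my_m$ takes $W$ onto $E_0$, and its kernel is
$J=(\oplus F_m)_{c_0}$. For $g=(g_m)$ in $J^*=(\oplus F_m^*)_1$, set
$(\sigma g)(y)=\sum_mg_m(y_m)$. Theorem \ref{T:pullback} gives a subspace $X$
of $W\oplus E_0$ which fails the CAP, and for which
\[X^*\cong\big(\oplus F_m^*\big)_1\oplus E_0^*.\]
Both summands have the MCAP, so $X^*$ has the BCAP.

Finally, $y\mapsto\big(\pi y,(y_m-\pi y)_m\big)$ is an isomorphic embedding of
$W$ into $E_0\oplus c_0(E_0)$. By Proposition \ref{P:E0}, the space
$W\oplus E_0$ embeds into $c_0$, and hence so does $X$.
\end{proof}

The space of Theorem \ref{T:main} is not complemented in its bidual, because
the CAP passes to complemented subspaces. In particular, it is not isomorphic
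to a dual space. We do not know the answer to the following question.

\begin{problem}
Suppose $X^{**}$ has the CAP. Must $X^*$ have the CAP?
\end{problem}

\end{document}
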